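# Residual conductivity of a three-dimensional Weyl node beyond the self-consistent Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kubo conductivity of a disordered three-dimensional Weyl node is analyzed without any diagrammatic approximation. For dilute impurities with smoothly distributed amplitudes, we prove an asymptotically exact formula for the conductivity near the Weyl point. As the level broadening $\eta$ decreases, the Weyl-point conductivity saturates at $e^2\Gamma/(4\pi^2\hbar^2v)$. The rate $\Gamma$ is the impurity density $n$ times an explicit sum over the zero modes of one impurity. The residual conductivity is thus linear in $n$, in a regime where the self-consistent Born approximation gives a vanishing or exponentially small value. The formula holds down to $\eta=n^{1+a}$ for some $a>0$, and it also fixes the width and shape of the conductivity dip. For disorder of any strength and at any Fermi energy, we prove that the conductivity is at least that of the clean Weyl point with the same broadening.

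## I. Introduction

At the node of a three-dimensional (3D) Weyl semimetal the Fermi surface shrinks to a point, and the usual expansion in the inverse mean free path is not available. Mean-field theory predicts that the node survives up to a critical disorder strength [1].

Ominato and Koshino [2] computed the conductivity for Gaussian-shaped impurities in the self-consistent Born approximation (SCBA). Below a critical value of the disorder parameter $W$, they found a sharp dip in the conductivity, with an exponentially small value at the node. Their closed-form solution has no damping at the node. They reproduced the dip by adding to it a small constant taken from the numerical solution. Transport simulations at weak disorder found a vanishing nodal conductivity [3].

Later work showed that the SCBA misses rare potential wells which bind a state at zero energy. Nandkishore, Huse and Sondhi [4] argued that these wells give a finite density of states, and estimated the resulting transport by scaling arguments. The density of states has since been studied numerically [5], disputed [6], and obtained from an instanton calculation with fluctuations [7]. For dilute spherical wells, Pires *et al.* [8] found that it is proportional to the probability density of the critical well depths.

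The closest work on the conductivity is by Holder, Huang and Ostrovsky [9]. They applied a self-consistent $T$-matrix approximation to impurities tuned to resonance, and obtained a residual conductivity proportional to $\sqrt n$. Reference [10] is a recent review. To our knowledge, no calculation of the residual conductivity has had a controlled error.

Here we obtain two exact results for the conductivity at Fermi energy $\varepsilon$ and Lorentzian broadening $\eta$. The first holds at every disorder strength, and includes the model of Ref. [2]:

$$\sigma\ \ge\ \frac{e^2}{\hbar}\,\frac{\eta}{4\pi^2\hbar v}.\tag{1}$$

Equality holds only at the clean Weyl point. The second, which is our main result, concerns dilute impurities with smoothly distributed amplitudes:

$$\sigma=\frac{e^2}{\hbar}\,\frac{3(\eta+\Gamma)^2+\varepsilon^2}{12\pi^2\hbar v\,(\eta+\Gamma)}\,\bigl[1+O(n^a)\bigr].\tag{2}$$

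The rate $\Gamma\propto n$ is given by Eq. (18), and the range of validity by Eq. (23). The functional form of Eq. (2) already appears in the SCBA [2]. What is new is the value of $\Gamma$ that enters it, and the proof that the formula holds with all multiple scattering and vertex corrections included.

Section II defines the model and collects the tools. Equation (1) is proved in Sec. III and Eq. (2) in Sec. IV. Section V discusses the resulting conductivity, and Sec. VI states what remains open.

## II. Formulation

### A. Hamiltonian

We set $e=\hbar=v=1$ and measure lengths in units of the impurity range. The Hamiltonian is

$$H=H_0+V,\qquad H_0=\boldsymbol\sigma\cdot\mathbf k,\qquad V(r)=\sum_j\lambda_j\,u(r-x_j).\tag{3}$$

The profile $u\neq0$ is spherically symmetric, with $0\le u(r)\le Ce^{-|r|}$. The pairs $(x_j,\lambda_j)$ form a Poisson process of intensity $d\mu=n\,dx\,p(\lambda)\,d\lambda$, where the probability density $p$ is an even Schwartz function. We write $u_x=u(\cdot-x)$, $w=\sqrt u$ and $w_x=\sqrt{u_x}$.

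For a Gaussian profile this is the model of Ref. [2], except that the amplitudes are smoothly distributed instead of being $\pm u_0$. The SCBA depends on $p$ only through $W\propto n\int\lambda^2p\,d\lambda$, so it does not distinguish the two models.

Let $z=\varepsilon+i\eta$ with $\eta>0$, and put $G=(H-z)^{-1}$ and $G_0=(H_0-z)^{-1}$. For locally bounded $V$, the operator $H$ is essentially self-adjoint on test functions. Since $[H,f(r)]=-i\boldsymbol\sigma\cdot\nabla f$, the Combes–Thomas argument [11] gives, for every configuration,

$$\|e^{s|r|}Ge^{-s|r|}\|\le2/\eta\qquad(|s|\le\eta/2).\tag{4}$$

This justifies the resolvent identities below, as $V$ almost surely grows at most polynomially.

### B. Kubo formula

We denote the disorder average by $\langle\cdot\rangle$, the inner product by $(f,g)$, and the averaged trace per unit volume by $\tau$. The norms $\|A\|_m=(\tau|A|^m)^{1/m}$ obey Hölder's inequality, and

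$$\|A\|_2^2=\int\bigl\langle\operatorname{tr}|A(r,0)|^2\bigr\rangle\,dr .$$

An unlabeled norm is the operator or $L^2$ norm, and $\|\cdot\|_{\rm HS}$ is the ordinary Hilbert–Schmidt norm.

With $\delta_\eta=\pi^{-1}\operatorname{Im}G$, the direction-averaged Kubo–Greenwood conductivity of the infinite system is

$$\sigma(z)=\frac\pi3\sum_{j=1}^3\tau(\sigma_j\delta_\eta\sigma_j\delta_\eta)=\frac{\eta^2}{3\pi}\sum_{j=1}^3\|X_j\|_2^2,\qquad X_j=G\sigma_jG=i[r_j,G].\tag{5}$$

For $V=0$ the momentum integral gives

$$\sigma_0(z)=\frac{3\eta^2+\varepsilon^2}{12\pi^2\eta}.\tag{6}$$

For a stationary random function $f$, put $|f|_8=\langle|f(0)|^8\rangle^{1/8}$. The kernel of $G_1=(H_0-i)^{-1}$ lies in $L^{4/3}$. The inequalities of Hölder and Young therefore give $\|gG_1f\|_4\le C|g|_8|f|_8$. From $G=G_1+G(z-i-V)G_1$ we obtain

$$\|Gf\|_4\le C\,\frac{1+|z|}{\eta}\,(1+|V|_8)\,|f|_8.\tag{7}$$

Thus $\sigma(z)$ is finite. It is also locally Lipschitz in $V$ for the norm $|\cdot|_8$, with a constant polynomial in $1/\eta$.

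### C. Average over one impurity

Let $\omega$ be the impurity configuration and let $\xi=(x,\lambda)$. A superscript $\xi$ means that this impurity has been added to $\omega$, and $D_\xi F=F^\xi-F$. We use two known results.

The first concerns Poisson sums [12]. For integrable vector-valued $F_\xi(\omega)$, the Mecke formula states that

$$\delta(F)=\sum_{\xi\in\omega}F_\xi(\omega\setminus\xi)-\int F_\xi(\omega)\,d\mu(\xi)\tag{8}$$

has mean zero. The isometry for this integral implies

$$\bigl\langle\|\delta(F)\|^2\bigr\rangle\le\int\bigl\langle\|F_\xi\|^2\bigr\rangle d\mu(\xi)+\iint\bigl\langle\|D_\zeta F_\xi\|^2\bigr\rangle d\mu(\xi)d\mu(\zeta).\tag{9}$$

The second is spectral averaging [13]. For any self-adjoint $H$, bounded $w\ge0$ and vector $g$,

$$\int_{\mathbb R}\|(H+\lambda w^2-z)^{-1}wg\|^2d\lambda\le\frac\pi\eta\|g\|^2.\tag{10}$$

Put $B_x=w_xGw_x$, so that $\operatorname{Im}B_x\ge0$. The exact $T$ matrix of the added impurity, in the presence of all the others, satisfies

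$$t=\lambda(1+\lambda B_x)^{-1}=\lambda-\lambda^2w_xG^\xi w_x,\qquad\lambda w_xG^\xi=t\,w_xG.\tag{11}$$

By Eq. (10), for $\eta\le1$ and every $\omega$,

$$\int p(\lambda)\|tg\|^2d\lambda\le C\|g\|^2/\eta.\tag{12}$$

The substitution $s=1/\lambda$ gives

$$\int p(\lambda)\,t\,d\lambda=\Phi(B_x),\qquad\Phi(b)=\int\frac{q(s)\,ds}{s+b},\qquad q(s)=\frac{p(1/s)}{s^2}.\tag{13}$$

Although $t$ can be as large as $1/\eta$, this average is bounded and continuous. For bounded $B$ and $B'$ with nonnegative imaginary parts,

$$\|\Phi(B)\|\le C,\qquad\|\Phi(B)-\Phi(B')\|\le C\|B-B'\|^{1/5}.\tag{14}$$

To see this, note that $q'\in L^2$ implies $|\Phi'(b)|\le C(\operatorname{Im}b)^{-1/2}$. The scalar function $\Phi$ is therefore bounded and $\frac12$-Hölder in the closed upper half-plane. Von Neumann's inequality, $\|f(B)\|\le\sup_{\operatorname{Im}b\ge0}|f(b)|$ for $f$ bounded and analytic in a larger half-plane, then gives

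$$\|\Phi(B+iy)\|\le C,\qquad \|\Phi(B+iy)-\Phi(B+iy')\|\le C|y-y'|^{1/2}\qquad(y,y'>0).$$

The limit $y\to0$ defines $\Phi(B)$, and it agrees with Eq. (13) by dominated convergence. The resolvent identity gives $\|\Phi(B+iy)-\Phi(B'+iy)\|\le\|B-B'\|/y^2$. Choosing $y=\|B-B'\|^{2/5}$ proves Eq. (14).

From $\operatorname{Im}t=-t^\dagger(\operatorname{Im}B_x)t$ we obtain the optical theorem

$$\int p(\lambda)\|Gw_xtg\|^2d\lambda=-\eta^{-1}\bigl(g,\operatorname{Im}\Phi(B_x)g\bigr).\tag{15}$$

The Mecke formula and Eq. (11) give an exact Dyson equation,

$$\langle VG\rangle=\langle\Sigma G\rangle,\qquad\Sigma=n\int w_x\Phi(B_x)w_x\,dx,\qquad\|\Sigma\|\le Cn.\tag{16}$$

The operator $\Sigma$ is still random.

### D. Zero modes and the damping rate

By Hardy's inequality $H_0^{-1}w$ is bounded. The operator $B_*=wH_0^{-1}w$ is compact and self-adjoint. Write its nonzero eigenvalues as $-1/\lambda_\nu$ and its orthonormal eigenvectors as $w\psi_\nu$. The $\psi_\nu$ are the square-integrable zero modes of a single impurity:

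$$(H_0+\lambda_\nu u)\psi_\nu=0,\qquad\int u\,\psi_\nu^\dagger\psi_{\nu'}\,dr=\delta_{\nu\nu'}.\tag{17}$$

We define

$$\Gamma=\frac{\pi n}{2}\sum_\nu\lambda_\nu^2\,p(\lambda_\nu)\,\Bigl|\int u\,\psi_\nu\,dr\Bigr|^2.\tag{18}$$

The sum converges by Bessel's inequality. For constant spinors $\chi$ and $\chi'$,

$$n\,\bigl(w\chi,\Phi(B_*)w\chi'\bigr)=-i\Gamma\,\chi^\dagger\chi'.\tag{19}$$

Indeed, rotation invariance makes this $2\times2$ matrix a scalar. Inversion fixes $w\chi$ and reverses the sign of $B_*$, so the odd function $\operatorname{Re}\Phi$ does not contribute. Finally, $\operatorname{Im}\Phi(b)=-\pi q(-b)$ for real $b$, and $q(0)=0$.

## III. Lower bound at arbitrary disorder strength

In this section $V$ is any stationary real potential whose supremum norm on a unit cube has a finite eighth moment. Put $R=[(H-\varepsilon)^2+s]^{-1}$ and $R_j=\sigma_jR\sigma_j$. We prove the identity

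$$\sigma(z)=\frac{\eta}{4\pi^2}+\frac{\eta^2}{3\pi}\int_{\eta^2}^\infty ds\sum_{i<k}\tau\bigl[R\,(R_i-R_k)^2\bigr].\tag{20}$$

The integrand is nonnegative, so Eq. (1) follows. We absorb $\varepsilon$ into $V$.

The starting point is the sum rule

$$\epsilon_{ijk}\,\tau(\sigma_iR\,\sigma_jR\,\sigma_kR)=\frac{3i}{8\pi s^{3/2}}.\tag{21}$$

It expresses the homotopy invariance of an odd Chern number [14], and is related to the Chern–Simons term in the field theory of a Weyl node [15].

For the proof, take $\eta=\sqrt s$ and the unitary operator $U=1+2i\eta G$. Suppose first that $V$ is bounded, and scale it by a coupling constant. Let $\partial_0$ be the derivative in this constant, and let $\partial_j=i[\,\cdot\,,r_j]$. The operators $A_j=U^\dagger\partial_jU$ are

$$A_j=-2i\eta\,G^\dagger\sigma_jG\quad(j=1,2,3),\qquad A_0=-2i\eta\,G^\dagger VG .$$

They and their derivatives are bounded and have finite $\|\cdot\|_2$ norm. They satisfy $\partial_iA_j-\partial_jA_i=-[A_i,A_j]$ for $i,j=0,\dots,3$. By cyclicity of $\tau$, and because $\tau(\partial_j\,\cdot\,)=0$ for $j=1,2,3$,

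$$\partial_0\,\epsilon_{ijk}\tau(A_iA_jA_k)=3\epsilon_{ijk}\tau\bigl[(\partial_iA_0)A_jA_k\bigr]=3\epsilon_{ijk}\tau\bigl[A_0(A_iA_j+A_jA_i)A_k\bigr]=0 .$$

The left side of Eq. (21) is proportional to $\epsilon_{ijk}\tau(A_iA_jA_k)$, so it may be evaluated at $V=0$. There it equals $6i\tau(R^3)=3i/(8\pi s^{3/2})$. Unbounded $V$ follows by truncation and Eq. (7).

The Pauli algebra turns the left side of Eq. (21) into $i\sum_{i\ne k}\tau(RR_iR_k)$. Let $F(s)=\sum_j\tau(RR_j)$, so that $\sigma=\eta^2F(\eta^2)/3\pi$. Using $dR/ds=-R^2$ and $\tau(R^2R_j)=\tau(RR_j^2)$, we complete the square:

$$-F'(s)=2\sum_j\tau(RR_j^2)=\frac{3}{8\pi s^{3/2}}+\sum_{i<k}\tau\bigl[R(R_i-R_k)^2\bigr].\tag{22}$$

Since $0\le F\le3\tau(R^2)\to0$ as $s\to\infty$, integration gives Eq. (20).

Equality in Eq. (1) forces $R_1=R_2=R_3$, because $R$ is injective. Conjugating by $\sigma_1$ shows that $R$ equals them too, so $\|H\sigma_1f\|=\|Hf\|$ for all test functions $f$. Take $f=e^{ir_3}g\,\chi_\uparrow$ with $g$ real. The equality then reads $\int Vg^2=0$ for all $g$. Hence the original potential is the constant $\varepsilon$.

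## IV. Analytical solution in the dilute limit

### A. Statement and conventions

We prove that there is an absolute constant $a>0$ with the following property. Fix $u$ and $p$ as in Sec. II A and let $n\to0$. Then, uniformly in the window

$$n^{1+a}\le\eta\le n^{1-a},\qquad|\varepsilon|\le n^{1-a},\tag{23}$$

we have

$$\sigma(z)=\sigma_0(z+i\Gamma)\,\bigl[1+O(n^a)\bigr].\tag{24}$$

The method is to split the wave emitted by a point source into a smooth part and a part bound to individual impurities, and to compute the norm of each.

Put $\theta=n^{-a}$ with $a<1/300$. We write $A\lesssim B$ if $A\le C\theta^mB$, and $A\prec B$ if $A\lesssim n^cB$. Here $m$ and $c>0$ are absolute numbers independent of $a$, while $C$ may depend on $u$, $p$ and $a$. The value of $a$ is fixed at the end. A quantity smaller than every power of $n$ is called negligible.

By Eqs. (7) and (14), cutting off $u$ at radius $\theta$ changes $\sigma$ and $\Gamma$ negligibly. We make this cutoff from now on.

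Let $Q=\sum_j\lambda_j^2u_{x_j}$. The suprema of $|V|$, $Q$ and $\sum_ju_{x_j}$ over a unit cube have all moments bounded uniformly in $n$. The parts of these functions that exceed $\theta$ therefore have negligible moments.

We also use the notation

$$\gamma=\eta+\Gamma,\quad\bar G=(H_0-z-i\Gamma)^{-1},\quad\mathcal D=\Sigma+i\Gamma,\quad X=X_1,\quad\bar X=\bar G\sigma_1\bar G .$$

By isotropy, $\sigma=\eta^2\|X\|_2^2/\pi$.

For deterministic $f$, take the imaginary part of $\langle(f,Gf)\rangle$ and use $G=G_0-G_0VG$ and Eq. (16). This gives

$$\eta\bigl\langle\|Gf\|^2\bigr\rangle\le\eta\|G_0f\|^2+Cn\|G_0f\|\bigl\langle\|Gf\|^2\bigr\rangle^{1/2},$$

and hence

$$\bigl\langle\|Gf\|^2\bigr\rangle\lesssim\|G_0f\|^2.\tag{25}$$

Since $G$ is normal, summing over a basis gives $\|GA\|_2\lesssim\|G_0A\|_2$ and $\|AG\|_2\lesssim\|AG_0\|_2$ for any deterministic translation-invariant $A$.

### B. Isolated points

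Let $\rho=n^{-1/10}$. Choose an even Schwartz function $\beta$ with $\beta(0)=1$ whose Fourier transform is supported in $[-1,1]$. Define

$$P=\frac{\beta(\rho H_0)}{\beta(\rho z)},\qquad K=(1-P)G_0.\tag{26}$$

The operator $P$ smooths over the length $\rho$. As a function of $H_0$, the operator $K$ is entire, square integrable and of exponential type $\rho$. By the Paley–Wiener theorem and the unit propagation speed, its kernel vanishes beyond distance $\rho$.

For any function $f$,

$$\|f(H_0)w\|_{\rm HS}^2=\frac{\|w\|^2}{2\pi^2}\int_{\mathbb R}s^2|f(s)|^2ds .$$

Since $|s|/|s-z|\lesssim1$, this gives $\|(G_0-H_0^{-1})w\|_{\rm HS}^2\lesssim n$. We also obtain

$$\|P\|\le C,\quad\|K\|\le C\rho,\quad\|G_0Pw\|_{\rm HS}+\|\bar GPw\|_{\rm HS}+\|(K-H_0^{-1})w\|\lesssim\rho^{-1/2}.\tag{27}$$

In particular $\|Kw\|\lesssim1$.

Call a point $x$ isolated if no impurity lies within $4\rho$ of it, and let $I_x$ be the indicator of this event. It fails with probability at most $Cn\rho^3$. At an isolated point, $VKw_x=0$ and $w_xKV=0$. The identity $G(1-P)=K-GVK$ then gives

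$$(G-K)w_x=GPw_x,\qquad\bigl\langle\|GPw_x\|_{\rm HS}^2\bigr\rangle\lesssim1/\rho,\tag{28}$$

where the bound follows from Eqs. (25) and (27). Identifying operators at different points by translation, we conclude that $\|B_x-B_*\|\lesssim\rho^{-1/2}+\|GPw_x\|$ at isolated points.

The weight bound to an impurity added at $x$ is measured by

$$N_x=nI_x\int p(\lambda)\,t^\dagger w_xK^\dagger Kw_xt\,d\lambda,\qquad\mathcal N=\int w_xN_xw_x\,dx.\tag{29}$$

By Eq. (12), $\|N_x\|\lesssim1$ for every configuration, and so $\|\mathcal N\|\lesssim1$. At an isolated point, Eqs. (12), (15) and (28) give

$$\bigl\|N_x+(n/\eta)\operatorname{Im}\Phi(B_x)\bigr\|\lesssim\|GPw_x\| .$$

Together with Eq. (14), these estimates yield

$$\bigl\langle\|\Phi(B_x)-\Phi(B_*)\|^2\bigr\rangle+\bigl\langle\|N_x+(n/\eta)\operatorname{Im}\Phi(B_*)\|^2\bigr\rangle\lesssim n\rho^3+\rho^{-1/5}\lesssim n^{1/50}.\tag{30}$$

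### C. Long waves and the averaged Green's function

Let $S$ be the projection on $|k|\le\Lambda$, with $\Lambda=n^{1-1/300}$. We claim that

$$\|S\mathcal D\|_2\prec n^{5/2},\qquad\|S(\mathcal N-\Gamma/\eta)\|_2\prec n^{3/2}.\tag{31}$$

Both $\Sigma/n$ and $\mathcal N$ have the form $M=\int w_xM_xw_x\,dx$, with $M_x$ close to a deterministic operator $M_*$ in the sense of Eq. (30). By Eq. (19), $(w\chi,M_*w\chi')=\alpha\chi^\dagger\chi'$, where $\alpha=-i\Gamma/n$ and $\alpha=\Gamma/\eta$ respectively. Plancherel's theorem gives

$$\|S(M-\alpha)\|_2^2=\sum_{\chi=\uparrow,\downarrow}\int_{|k|\le\Lambda}\frac{d^3k}{(2\pi)^3}\Bigl\langle\bigl|[(M-\alpha)^\dagger e^{ik\cdot r}\chi](0)\bigr|^2\Bigr\rangle .$$

Replacing $M_x$ by $M_*$ gives a translation-invariant operator with symbol $\alpha$ up to an error $\lesssim|k|$. By the Cauchy–Schwarz inequality in $x$ and stationarity, the difference $M_x-M_*$ contributes at most $C\langle\|M_x-M_*\|^2\rangle$ to the integrand. The integral is therefore $\lesssim\Lambda^3(\Lambda^2+n^{1/50})\prec n^3$. This proves Eq. (31).

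Next consider $Z=\bar G\sigma_1G$. By Eq. (25),

$$\|(1-S)Z\|_2^2\lesssim\|(1-S)\bar G\sigma_1G_0\|_2^2\lesssim1/\Lambda\prec1/n.\tag{32}$$

The same bound holds for $(1-S)\bar X$. For the remaining part, $GG^\dagger=\eta^{-1}\operatorname{Im}G$ gives

$$\|SZ\|_2^2=\eta^{-1}\tau\bigl(\sigma_1\bar G^\dagger S\bar G\sigma_1\operatorname{Im}\langle G\rangle\bigr).$$

By Eq. (16), $\langle G\rangle-\bar G=-\bar G\langle\mathcal DG\rangle$. Equation (31) then gives $\|S(\langle G\rangle-\bar G)\|_2\prec n^{1/2}$. Since $\|\bar G^\dagger\bar G\|_2\lesssim n^{-1/2}$, we may replace $\operatorname{Im}\langle G\rangle$ by $\operatorname{Im}\bar G=\gamma\bar G\bar G^\dagger$, with the result

$$\Bigl|\,\|Z\|_2^2-\frac\gamma\eta\|\bar X\|_2^2\,\Bigr|\prec\frac1n.\tag{33}$$

In particular $\|Z\|_2^2\lesssim1/n$.

### D. Reduction to a point source

Let $h$ be a smooth nonnegative bump of radius $1/\rho$ and unit integral, multiplied by the $2\times2$ unit matrix. Let $\Pi$ be convolution with $h$. For a random function $f$, write $[\![f]\!]=\langle\|f\|^2\rangle^{1/2}$, where $\|f\|^2$ includes the sum over both columns. Then $[\![Ah]\!]=\|A\Pi\|_2$ for any covariant operator $A$. Define

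$$\psi=Gh,\qquad\Psi=r_1\psi,\qquad Y=-iZh=-i\bar G\sigma_1\psi,\qquad L=\|X\|_2+n^{-1/2}.$$

The number $L$ is finite by Eq. (7). We call $f$ *small* if $[\![f]\!]\prec L$. Equation (25) gives

$$[\![\psi]\!]\lesssim\rho^{1/2},\qquad[\![Gr_1h]\!]+\|\bar Gr_1h\|+\|Kr_1h\|\lesssim1.\tag{34}$$

Thus even $\rho\psi$ is small.

Smoothing the source has little effect. From $G=G_0-GVG_0$,

$$X(1-\Pi)=G\sigma_1G_0(1-\Pi)-XV\,G_0(1-\Pi).$$

By Eq. (25), the first term has $\|\cdot\|_2$ norm $\lesssim\rho^{-1/2}$. In the second, $\|G_0(1-\Pi)\|\lesssim1/\rho$. Also $\|XV\|_2\lesssim L$, because the part with $|V|>\theta$ is negligible by Eq. (7). The same argument applies to $Z$. Since $\Psi=-iXh+Gr_1h$, we obtain

$$\bigl|[\![\Psi]\!]-\|X\|_2\bigr|\prec L,\qquad\bigl|[\![Y]\!]-\|Z\|_2\bigr|\prec L.\tag{35}$$

Applying this in each direction gives $[\![\,|r|\psi\,]\!]\lesssim L$.

It remains to compute $[\![\Psi]\!]$ from the equation

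$$(H-z)\Psi=f_0,\qquad f_0=-i\sigma_1\psi+r_1h.\tag{36}$$

### E. The smooth part

We show that

$$[\![P\Psi-Y]\!]\prec L.\tag{37}$$

Put $F_\xi=\lambda P\bar Gu_x\Psi^\xi$. By Eq. (11), $\int F_\xi\,d\mu=P\bar Gr_1\Sigma\psi$. Equation (36) therefore gives the exact decomposition

$$P\Psi=PY+P\bar Gr_1h-P\bar Gr_1\mathcal D\psi-\delta(F).\tag{38}$$

The first term differs from $Y$ by a small function, because $\|(1-P)\bar G\|\le\|K\|\le C\rho$. The second term is small by Eq. (34).

For the third term, write

$$\bar Gr_1\mathcal D\psi=\bar G[r_1,\Sigma]\psi+\bar G\mathcal DGr_1h-i\bar G\mathcal DXh .$$

Since $\|[r_1,\Sigma]\|+\|\mathcal D\|\lesssim n$, the first two pieces are small. For the last, Eq. (31) and $\|X\|\le\eta^{-2}$ give

$$\|\bar G\mathcal DX\|_2\le\|\bar G(1-S)\|\,\|\mathcal D\|\,\|X\|_2+\|\bar G\|\,\|S\mathcal D\|_2\,\|X\|\prec L .$$

For the fourth term we use Eqs. (9) and (27), followed by the Mecke formula in $\xi$:

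$$[\![\delta(F)]\!]^2\lesssim\frac1\rho\Bigl([\![Q^{1/2}\Psi]\!]^2+\int[\![Q^{1/2}D_\zeta\Psi]\!]^2d\mu(\zeta)\Bigr).\tag{39}$$

Write $\zeta=(x,\lambda)$, and note that $D_\zeta\psi=-\lambda G^\zeta u_x\psi=-\lambda Gu_xG^\zeta h$. By Eq. (4), every configuration satisfies

$$\|e^{\eta|r|/2}\psi\|\le C\eta^{-1}\|h\|,\qquad\|e^{\eta|r|/4}D_\zeta\psi\|\le C|\lambda|\eta^{-2}\|h\|\,e^{-\eta|x|/4}.$$

Summing over unit cubes shows that the region $Q>\theta$ contributes negligibly to Eq. (39). It therefore suffices to prove

$$\int[\![\,|r|D_\zeta\psi\,]\!]^2d\mu(\zeta)\lesssim L^2.\tag{40}$$

We use $|r|\le|x|+2\theta+m_x(r)$, where $m_x(r)=|r-x|$ if $|r-x|>2\theta$ and $m_x(r)=0$ otherwise.

For the weight $|x|+2\theta$, apply Eq. (10) to the first expression for $D_\zeta\psi$. The contribution is at most

$$\frac{Cn}{\eta}\int(|x|+2\theta)^2[\![w_x\psi]\!]^2dx\lesssim L^2 .$$

For the weight $m_x$, use the second expression. By stationarity, integrating over $x$ at a fixed source is the same as integrating over the source position at $x=0$. Equation (10) and $\|\Pi\|\le1$ then bound the contribution by

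$$n\int p(\lambda)\lambda^2\bigl\langle\|m_0\,G\,u\,G^{(0,\lambda)}\Pi\|_{\rm HS}^2\bigr\rangle d\lambda\le\frac{Cn}\eta\bigl\langle\|m_0Gw\|_{\rm HS}^2\bigr\rangle\lesssim\sum_j\|X_j\|_2^2 .$$

The last step uses $m_0(r)\le2|r-r'|$ for $r'$ in the support of $w$. This proves Eq. (40), and with it Eq. (37).

### F. The part bound to impurities

Applying $K$ to Eq. (36) gives

$$(1-P)\Psi=Kf_0-KV\Psi,\tag{41}$$

where $Kf_0$ is small. Split $V=V_{\rm is}+V_{\rm cl}$, where $V_{\rm cl}$ contains the impurities that have another impurity within $4\rho$.

We first bound the clusters. For two added impurities $\xi=(x,\lambda)$ and $\zeta=(x',\lambda')$,

$$\psi^{\xi\zeta}=\psi-G^{\xi\zeta}(\lambda u_x+\lambda'u_{x'})\psi .$$

Hold $y=\lambda'-\lambda$ fixed and apply Eq. (10) with $w^2$ replaced by $u_x+u_{x'}$. The function $\sup_\lambda(\lambda^2+\lambda'^2)p(\lambda)p(\lambda')$ is integrable in $y$, so

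$$\iint p(\lambda)p(\lambda')\|w_x\psi^{\xi\zeta}\|^2d\lambda\,d\lambda'\le\frac C\eta\bigl(\|w_x\psi\|^2+\|w_{x'}\psi\|^2\bigr).$$

By the Cauchy–Schwarz inequality, $V_{\rm cl}^2\le Q\sum_{j\in\rm cl}u_{x_j}$. We discard the region $Q>\theta$ as before and apply the Mecke formula twice. This gives

$$[\![KV_{\rm cl}\Psi]\!]^2\lesssim\rho^2\,\frac{n^2\rho^3}{\eta}\,[\![(|r|+6\rho)\psi]\!]^2\lesssim n\rho^5L^2\prec L^2,\tag{42}$$

up to a negligible term.

The terms of $KV_{\rm is}\Psi$ have disjoint supports, so they do not interfere. The Mecke formula gives exactly

$$[\![KV_{\rm is}\Psi]\!]^2=\int\bigl\langle I_x\|\lambda Ku_xr_1\psi^\xi\|^2\bigr\rangle d\mu(\xi).\tag{43}$$

By Eq. (11),

$$\lambda w_xr_1\psi^\xi=t\,w_x\Psi+(r_1-x_1)\,t\,w_x\psi-t\,(r_1-x_1)w_x\psi .$$

By Eq. (12), the last two terms change the square root of Eq. (43) by an amount $\lesssim[\![\psi]\!]\prec L$. The first term gives $\int\langle(w_x\Psi,N_xw_x\Psi)\rangle dx$.

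At an isolated point $w_xKV=0$, so Eq. (41) gives $w_x\Psi=w_x(P\Psi+Kf_0)$. By Eq. (37), $P\Psi+Kf_0$ differs from $Y$ by a small function. Since $\|\mathcal N\|\lesssim1$, Eq. (43) equals $\langle(Y,\mathcal NY)\rangle$ up to an error $\prec L^2$.

Finally, put $\mathcal N'=\mathcal N-\Gamma/\eta$. Equations (31) and (32) give

$$\bigl|\langle(Y,\mathcal N'Y)\rangle\bigr|\le\|Z\|_2\,\|S\mathcal N'\|_2\,\|Z\|+\|(1-S)Z\|_2\,\|\mathcal N'\|\,\|Z\|_2\prec1/n .$$

We have shown that

$$\Bigl|\,[\![(1-P)\Psi]\!]^2-\frac\Gamma\eta[\![Y]\!]^2\,\Bigr|\prec L^2.\tag{44}$$

### G. Conductivity

The two parts of $\Psi$ are nearly orthogonal. By Eq. (37), their averaged inner product equals $\langle((1-P^\dagger)Y,\Psi)\rangle$ up to an error $\prec L^2$. The function $(1-P^\dagger)Y$ is small, since it has the same norm as $(1-P)Y$.

Hence $[\![\Psi]\!]^2=(1+\Gamma/\eta)[\![Y]\!]^2$ up to an error $\prec L^2$. With Eqs. (33) and (35), this becomes

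$$\Bigl|\,\|X\|_2^2-\frac{\gamma^2}{\eta^2}\|\bar X\|_2^2\,\Bigr|\le Cn^{c-ma}\bigl(\|X\|_2^2+n^{-1}\bigr).\tag{45}$$

For $a<c/m$, the term $\|X\|_2^2$ on the right can be absorbed, which gives $\|X\|_2^2\lesssim1/n$. Multiplying Eq. (45) by $\eta^2/\pi$ then gives $|\sigma(z)-\sigma_0(z+i\Gamma)|\prec n$.

Since $\sigma_0(z+i\Gamma)\ge n/(4\pi^2\theta)$, the relative error is at most $Cn^{c-m'a}$ for an absolute number $m'\ge m$. Taking $a\le c/(m'+1)$ completes the proof of Eq. (24).

## V. Conductivity near the Weyl point

The rate $\Gamma$ is positive when $p$ is nonzero at a critical amplitude $\lambda_\nu$ with $\int u\psi_\nu\ne0$. Such amplitudes always exist, because $B_*w\chi\neq0$ by Gauss's law. In particular, $\Gamma>0$ for every $p$ of full positivity.

In that case the window (23) contains a range $n^{1+a}\le\eta\ll\Gamma$, which spans more and more decades as $n\to0$. There the conductivity is independent of $\eta$ to leading order. In ordinary units,

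$$\sigma(\varepsilon)\simeq\frac{e^2}{\hbar}\,\frac{\Gamma}{4\pi^2\hbar v}\Bigl(1+\frac{\varepsilon^2}{3\Gamma^2}\Bigr).\tag{46}$$

The dip has a parabolic bottom. At fixed $p$, its minimum and its width are both proportional to $n$, and hence to $W$.

This form agrees with the description of the dip in Ref. [2], where a constant $\Gamma_{\rm num}$ was added to the SCBA damping. The true constant, however, is not determined by $W$. It depends on the values of $p$ at the critical amplitudes. If $p$ vanishes at all of them, then $\Gamma=0$, and the bound (1) is asymptotically attained at $\varepsilon=0$. Two models with identical SCBA equations can thus have conductivities whose ratio diverges as $n\to0$.

For a spherical well, with $u=1$ for $|r|<d$ and $u=0$ outside, the sum (18) can be evaluated. Only the modes of total angular momentum $\frac12$ contribute. Inside the well they are

$$\psi=[\,j_0(\lambda|r|)-i\,j_1(\lambda|r|)\,\boldsymbol\sigma\cdot\hat r\,]\chi ,$$

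and square integrability requires $\lambda d=l\pi$ with $l$ a nonzero integer [4]. For a unit spinor $\chi$, both $|\int u\psi|$ and $\int u|\psi|^2$ equal $4\pi d/\lambda^2$. There are two modes for each $l$, so $\Gamma=4\pi^2nd\sum_{l\ne0}p(l\pi/d)$. The residual conductivity is

$$\sigma(0)\simeq e^2v\,n\,d\sum_{l\ne0}p\Bigl(\frac{l\pi\hbar v}{d}\Bigr).\tag{47}$$

For any profile, let $p$ be a normal distribution with small variance $u_0^2$. Equation (18) then gives

$$\sigma(0)\propto\frac{n}{u_0}\exp\Bigl(-\frac{\lambda_1^2}{2u_0^2}\Bigr),$$

where $\lambda_1$ is the smallest contributing amplitude, and $n\to0$ is taken first. The residual conductivity is exponentially small in the inverse variance of the amplitudes, but linear in the density. This is consistent with the $\sqrt n$ law of Ref. [9], which concerns impurities that are all tuned to resonance.

## VI. Conclusion

We have proved a sharp lower bound on the conductivity of a 3D Weyl node for disorder of any strength, and determined the conductivity near the node in the dilute limit. In that limit the disordered node conducts like a clean node with an additional broadening $\Gamma$, produced by nearly critical impurities. When the dilute limit is taken first, $\sigma/n$ at the Weyl point tends to the explicit constant $\Gamma/(4\pi^2n)$ as $\eta/n\to0$.

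The limit $\eta\to0$ at fixed $n$ is not covered. Our exponent $a$ is small and has not been optimized. The width of a single resonance is quadratic in the energy [4,9], which suggests that the plateau extends down to $\eta\sim n^2$. Below that scale the impurities re-emit the waves they have captured, and the prefactor in Eq. (46) may change.

The proof of Eq. (24) uses the smoothness of $p$. For amplitudes fixed at $\pm u_0$, and for dense or strong disorder, only the results of Sec. III are established here. We have also neglected scattering between different nodes.
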